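\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}

\title[Osgood's condition in a free boundary problem for MEMS]
{Osgood's condition and the well-posedness of a free boundary problem for electrostatic MEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The parabolic free boundary problem for an electrostatically actuated membrane is known to be well-posed for initial deflections in $W_q^2$, $q>2$. Here it is shown that every continuous deflection which does not touch the ground plate gives rise to a solution, and that this solution is regular for positive times. Uniqueness is proved for finite energy data whose modulus of continuity satisfies Osgood's condition. This condition is optimal: for every other concave modulus, every voltage, and every aspect ratio, there is an even initial value of finite energy from which a continuum of solutions emanates. In particular, uniqueness holds for data in $W_p^s$ if and only if $s\ge 1+1/p$, and it fails in the energy space.
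\end{abstract}

\maketitle

\section{Introduction}

The simplest electrostatic microelectromechanical system (MEMS) is a capacitor with one flexible electrode. An elastic membrane, attached along its edge, faces a rigid plate and is drawn towards it when a voltage is applied. The physical background and the mathematical literature are described in \cite{PB,LW17}. The electric field concentrates at sharp tips of the membrane, and one may ask how sharp these can be before the model ceases to determine the motion. This paper answers that question.

We consider a cross section of the device in dimensionless variables, with the plate at height $z=-1$ and the membrane given by the graph of $u(t,\cdot)>-1$ over $I:=(-1,1)$. When inertia and bending are neglected, the deflection obeys
\begin{align}
\partial_tu-\partial_x^2u&=-\lambda\left(\ve^2|\partial_x\psi(t,x,u)|^2+|\partial_z\psi(t,x,u)|^2\right), && x\in I,\ t>0,\label{u}\\
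u(t,\pm1)&=0,\qquad u(0,x)=u^0(x), && x\in I,\ t>0.\label{ic}
\end{align}
The potential $\psi$ is defined in $\Omega(u(t)):=\{(x,z):x\in I,\ -1<z<u(t,x)\}$ by
\begin{equation}\label{psi}
\ve^2\partial_x^2\psi+\partial_z^2\psi=0\ \text{ in }\Omega(u(t)),\qquad \psi=\frac{1+z}{1+u(t,x)}\ \text{ on }\partial\Omega(u(t)).
\end{equation}
Here $\ve>0$ is the aspect ratio and $\lambda>0$ measures the voltage.

The basic result on \eqref{u}--\eqref{psi} is due to Escher, Lauren\c{c}ot, and Walker \cite[Thm.~1.1]{ELW}. They prove local well-posedness for $u^0>-1$ in
$$W_{q,D}^2(I):=\{u\in W_q^2(I):u(\pm1)=0\},\qquad q\in(2,\infty).$$
They also obtain global existence when $\lambda$ is small in terms of $\min u^0$ and $\|u^0\|_{W_q^2}$. Later work treats finite time singularities \cite{ELW13,LW18}, curvature \cite{ELW15}, and bending \cite{LW14,LW20}, always for initial values with at least two derivatives. The closest result on lower regularity that we know is \cite[Prop.~2.1]{ELW15}: on bounded subsets of $W_q^2(I)$ staying away from $-1$, the right-hand side of \eqref{u} is Lipschitz continuous for the norm of $W_q^{2-\xi}(I)$, $\xi<1/2$. We are not aware of any existence or uniqueness result for data outside $C^1$, nor of any example of non-uniqueness.

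We show that the picture resembles the one given by the theorems of Peano and Osgood for ordinary differential equations. We call $u^0$ \emph{admissible} if $u^0\in C([-1,1])$, $u^0(\pm1)=0$, and $u^0>-1$. We fix $q\in(2,\infty)$. A \emph{solution} on $[0,T)$ is a function
$$u\in C\big([0,T)\times[-1,1]\big)\cap C^1\big((0,T),L_q(I)\big)\cap C\big((0,T),W_{q,D}^2(I)\big),\qquad u>-1,$$
which satisfies \eqref{u}--\eqref{psi} with $\psi(t)\in W_2^2(\Omega(u(t)))$ for $t>0$. For positive times this is the class of \cite{ELW}, so every solution has a unique maximal extension. We write $d(x)$ for the distance from $x$ to $\partial I$.

\begin{thm}[{\bf Existence}]\label{TA}
Let $\ve,\lambda>0$ and let $u^0$ be admissible.
\begin{itemize}
\item[(i)] Problem \eqref{u}--\eqref{psi} has a solution on some interval $[0,T)$.
\item[(ii)] For $\kappa\in(0,1/2)$ there is $\lambda_*(\kappa,\ve)>0$ with the following property. If $-1+2\kappa<u^0<1/\kappa$ and $\lambda<\lambda_*$, then every maximal solution is global, satisfies $u\ge-1+\kappa$, and stays bounded in $W_q^2(I)$ as $t\to\infty$.
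\end{itemize}
\end{thm}

In particular, the voltage threshold in (ii) involves no derivative of $u^0$. The proof is given in Section~\ref{S3}. It rests on local bounds for the electrostatic force that do not depend on the slope of the membrane, and these are derived in Section~\ref{S2}. They combine Carleman's method for harmonic measure (see \cite{GM}) with a Rellich identity written along the level lines of $\psi$. Global Rellich identities were used for this model in \cite{ELW13,LW20}. Rellich inequalities that are independent of the Lipschitz constant of a graph appear in \cite{AA}.

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. We write $u\in C^\omega$ if $|u(x)-u(y)|\le C\omega(|x-y|)$ for some $C$. Osgood's condition is
\begin{equation}\label{Os}
\int_0^1\frac{\rd r}{\omega(r)}=\infty .
\end{equation}

\begin{thm}[{\bf Uniqueness}]\label{TB}
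Let $\ve,\lambda>0$ and let $u^0$ be admissible. The maximal solution is unique in each of the following cases.
\begin{itemize}
\item[(i)] $u^0\in C^\omega$ for a modulus satisfying \eqref{Os}, and $u^0=o(\sqrt d)$ at $x=\pm1$.
\item[(ii)] With a universal constant $c_0>0$,
$$\lambda\ve^2\left(\frac1{1+\min u^0}+\ve\,\sup_I\frac{|u^0|^2}{d}\right)\le c_0 .$$
\end{itemize}
Moreover, consider a set of admissible data on which the conditions in {\rm(i)} hold uniformly and $1+\min u^0$ has a positive lower bound. Then there are $T,C>0$ such that the corresponding solutions exist on $[0,T]$ and satisfy
\begin{equation}\label{stab}
\|u_1(t)-u_2(t)\|_{L_2(I)}\le C\,\|u_1^0-u_2^0\|_{L_2(I)},\qquad t\in[0,T].
\end{equation}
\end{thm}

Part (i) covers all Lipschitz and log-Lipschitz data, without any smallness assumption. The proof, in Section~\ref{S4}, uses a slope-independent bound for the second variation of the electrostatic energy. Our next result shows that \eqref{Os} cannot be weakened.

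\begin{thm}[{\bf Non-Uniqueness}]\label{TC}
Let $\ve>0$ and let $\omega$ be a modulus for which \eqref{Os} fails. There are $h_0\in(0,1)$ and an even function $f\in C^\omega$ with compact support in $I$ and $-1=f(0)\le f\le0$ such that the following holds. If $\lambda>0$ and $0<h\le h_0\min\{1,\lambda\}$, then \eqref{u}--\eqref{psi} with $u^0=(1-h)f$ has a continuum of distinct solutions on a common interval $[0,T]$ which are not even in $x$. They belong to $C([0,T],W_p^s(I))$ for all $p\in(1,\infty)$ and $0\le s<1+1/p$.
\end{thm}

By Theorem~\ref{TB}(ii), the same initial value has only one solution when $\lambda/h$ is small. Thus, for a small initial gap $h$, uniqueness is lost at values of $\lambda$ of order $h$.

The function $f$ has a downward cusp at $x=0$, shaped so that its heat flow has two wells at distance of order $\sqrt t$ from the origin for all small $t$. If one well is slightly deeper, then it receives almost all of the force and therefore remains the deeper one. The idea that an instability acting at every scale as $t\to0$ destroys uniqueness is familiar from the work of Jia and \v{S}ver\'ak \cite{JS}, see also \cite{GHLL}. The construction in Section~\ref{S5} uses neither self-similar solutions nor spectral information.

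Together, the three theorems determine the range of validity of the existence and uniqueness statement of \cite{ELW}.

\begin{cor}\label{CD}
Let $\ve,\lambda>0$.
\begin{itemize}
\item[(i)] Let $\omega$ be a modulus. Every admissible $u^0\in W_2^1(I)\cap C^\omega$ has exactly one maximal solution if and only if \eqref{Os} holds.
\item[(ii)] Let $p\in(1,\infty)$ and $s\ge0$. Every admissible $u^0\in W_p^s(I)$ has exactly one maximal solution if and only if $s\ge1+1/p$.
\end{itemize}
\end{cor}

The condition at $x=\pm1$ in Theorem~\ref{TB}(i) is automatic in the energy space $W_2^1(I)$, and also when $\omega(r)=o(\sqrt r)$. We do not know whether it can be dropped in the remaining case of infinite energy data and irregular Osgood moduli.

\section{Estimates on the Electrostatic Force}\label{S2}

From now on we use $(t/\ve^2,x/\ve)$ as variables and keep their old names. Then $I=(-\ell,\ell)$ with $\ell:=1/\ve$, the distance function is $d(x)=\ell-|x|$, and the potential $\psi=\psi_u$ is harmonic. With $A:=-\partial_x^2$ under Dirichlet conditions, the problem reads
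\begin{equation}\label{CP}
\partial_tu+Au=-\mu\,g(u),\qquad g(u)(x):=|\nabla\psi_u(x,u(x))|^2,\qquad\mu:=\lambda\ve^2 .
\end{equation}
We abbreviate $\|\cdot\|_p:=\|\cdot\|_{L_p(I)}$ and set $T_u(x,z):=(x,(1+z)/(1+u(x)))$. We use two facts from \cite[Thm.~1.1, Prop.~2.1 and its proof]{ELW}.
\begin{itemize}
\item[(F1)] On $\{u\in W_{q,D}^2(I):u>-1\}$ the maps $u\mapsto\psi_u\circ T_u^{-1}\in W_2^2(I\times(0,1))$ and $u\mapsto g(u)\in L_q(I)$ are well defined and analytic. They commute with the reflection $x\mapsto-x$.
\item[(F2)] For $u^0$ in this set, \eqref{CP} has a unique maximal solution in the class $C^1([0,T_m),L_q(I))\cap C([0,T_m),W_{q,D}^2(I))$. If $T_m<\infty$, then $\|u(t)\|_{W_q^2}$ or $(1+\min u(t))^{-1}$ is unbounded on $[0,T_m)$.
\end{itemize}

Fix $\kappa\in(0,1)$ and $u$ in
$$\cS(\kappa):=\{u\in W_{q,D}^2(I):u\ge-1+\kappa\}.$$
Put $\Omega:=\Omega(u)$, $g:=g(u)$, and $\|u\|_*:=\sup_I|u|/\sqrt d$. Let $\Gamma(J)$ be the graph of $u$ over $J\subset I$. The potential is continuous on $\overline\Omega$ with $0\le\psi\le1$, and it is $C^1$ up to the boundary away from the four corners. We extend $\vp:=1-\psi$ by zero above the graph. This gives a subharmonic function on $I\times(-1,\infty)$.

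Let $J(x,r):=[x-r,x+r]$ and $\rho(x):=\min\{d(x),\kappa\}$. For $0<r\le\rho(x)/8$ we define
$$\sigma(x,r):=\max\big\{\vp(P):\operatorname{dist}\big(P,\Gamma(J(x,4r))\big)\le r\big\}\in(0,1).$$
For $0<r\le\kappa$ we define
$$\Theta(u,r):=\sup_{x\in I}\frac{\sigma(x,r_x)^2}{r_x},\qquad r_x:=\frac{\min\{r,d(x)\}}8 .$$
Finally, a measurable function $\theta:(0,1]\to[0,1]$ is called an \emph{aperture} for $u$ if $|x-y|\le R\theta(R)/2$ implies $|u(x)-u(y)|\le R/2$. The function $\theta=0$ is always an aperture. We set
$$K_\theta(r):=\exp\left(-\frac1{2\pi}\int_r^1\theta(R)\,\frac{\rd R}R\right).$$

\begin{prop}\label{P1}
There is a universal constant $C_0\ge1$ such that the following hold.
\begin{itemize}
\item[(i)] Let $\theta$ be an aperture for $u$, and let $|u|\le m(d)$ with $m$ concave and non-decreasing on $[0,\infty)$. Then, for $x\in I$ and $0<r\le\rho(x)/8$,
\begin{equation}\label{sig}
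\frac{\sigma(x,r)^2}r\le C_0\,\frac{\min\{1,m(d(x))+d(x)\}^2}{\rho(x)}\ \frac{K_\theta(r)}{K_\theta(\rho(x))}.
\end{equation}
Moreover,
\begin{equation}\label{Th}
\Theta(u,r)\le C_0\big(\|u\|_*^2+\kappa^{-1}\big),\qquad 0<r\le\kappa .
\end{equation}
\item[(ii)] For $x\in I$ and $0<r\le\rho(x)/8$,
\begin{equation}\label{force}
\int_{J(x,2r)}g\,\rd y\le C_0\,\frac{\sigma(x,r)^2}r .
\end{equation}
\item[(iii)] If $0<r\le\kappa$ and $r\,\Theta(u,r)\le1$, then, for $v\in W_{q,D}^2(I)$,
\begin{equation}\label{second}
0\le-\int_Iv\,Dg(u)v\,\rd x\le C_0\,\Theta(u,r)\big(\|\partial_xv\|_2^2+r^{-2}\|v\|_2^2\big).
\end{equation}
\end{itemize}
\end{prop}

The proof needs three lemmas. Throughout this section $C$ is universal.

The vertical field $E:=\partial_z\psi\in W_2^1(\Omega)$ is harmonic. Its trace equals $1$ on the lateral sides, and it is non-negative on the membrane and on the plate because $0\le\psi\le1$. Hence $E>0$ in $\Omega$. Consequently, for $x\in I$ and $s\in[0,1]$ there is exactly one $Z(x,s)\in[-1,u(x)]$ with $\vp(x,Z(x,s))=s$. The function $Z$ is continuous, and it is smooth for $0<s<1$. We put $g_s(x):=|\nabla\psi(x,Z(x,s))|^2$, so that $g_0=g$ and $g_1=E(\cdot,-1)^2$.

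\begin{lem}\label{L1}
{\rm(a)} Let $\eta$ be Lipschitz with compact support in $I$, and let $\cN(s):=\|\eta\sqrt{g_s}\|_2$. Then
\begin{equation}\label{level}
|\cN(s)-\cN(s')|\le2\,|s-s'|\,\|\partial_x\eta\|_2,\qquad s,s'\in[0,1].
\end{equation}
{\rm(b)} Let $0<r\le\rho(x)/8$ and $\sigma:=\sigma(x,r)$. Then $|\nabla\vp|\le2\vp/r$ at all points of $\Omega$ over $J(x,3r)$ where $\vp\ge\sigma$, and
\begin{equation}\label{gs}
\int_{J(x,2r)}g_s\,\rd y\le C\,\frac{\sigma^2}r,\qquad0\le s\le\min\{1,2\sigma\}.
\end{equation}
\end{lem}

\begin{proof}[{\bf Proof}]
(a) For $0<s<1$ we have $\partial_sZ=1/\partial_z\vp$ and $\partial_xZ=-\partial_x\vp/\partial_z\vp$. Since $\vp$ is harmonic,
$$\partial_sg_s=2\left(\frac{\partial_x\vp}{\partial_z\vp}\,\partial_x\partial_z\vp-\partial_x^2\vp\right)=-2\,\frac{\rd}{\rd x}\big[(\partial_x\vp)(x,Z(x,s))\big].$$
An integration by parts gives $|(\cN^2)'|\le4\,\cN\,\|\partial_x\eta\|_2$. As $\cN$ is continuous on $[0,1]$, \eqref{level} follows.

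(b) Let $P\in\Omega$ lie over $J(x,3r)$ with $\vp(P)>\sigma$. By the definition of $\sigma$, the disc of radius $r$ about $P$ lies below the membrane. After odd reflection of $\psi$ across $z=-1$, the function $\vp$ is positive and harmonic in this disc. Therefore $|\nabla\vp(P)|\le2\vp(P)/r$. The case $\vp(P)=\sigma$ follows by continuity.

Now take $\eta=1$ on $J(x,2r)$, $\eta=0$ outside $J(x,3r)$, and $\eta$ linear in between. Then $\cN(\sigma)^2\le24\sigma^2/r$ and $\|\partial_x\eta\|_2^2=2/r$, and \eqref{level} gives \eqref{gs}.
\end{proof}

Let $\Phi$ map $\Omega$ conformally onto a disc or a half-plane. By the Kellogg--Warschawski theorem \cite[Thm.~3.5]{Po}, such maps have a continuous and non-vanishing derivative up to $C^{1+\alpha}$ boundary arcs. For $P\ne Q$ on $\partial\Omega$, away from the corners, set
$$H(P,Q):=\frac{|\Phi'(P)|\,|\Phi'(Q)|}{\pi\,|\Phi(P)-\Phi(Q)|^2}.$$
This kernel is the mixed normal derivative of the Green function of $\Omega$. Douglas' formula \cite{Do}, transplanted to $\Omega$ and polarized, states that
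\begin{equation}\label{Doug}
2\int_\Omega\nabla W_1\cdot\nabla W_2=\iint_{\partial\Omega\times\partial\Omega}\big(W_1(P)-W_1(Q)\big)\big(W_2(P)-W_2(Q)\big)H(P,Q)
\end{equation}
for $W_1,W_2\in W_2^1(\Omega)$ with $W_1$ harmonic. Boundary integrals are taken with respect to arc length $\rd S$. For a Lipschitz function $V$ on $\overline\Omega$ we define
$$\cQ(V):=\iint_{\partial\Omega\times\partial\Omega}\big(V(P)-V(Q)\big)^2E(P)E(Q)H(P,Q)\ge0 .$$
On the membrane, with $n$ the outer normal,
\begin{equation}\label{EdS}
\nabla\psi=\sqrt g\,n,\qquad E\,\rd S=\sqrt g\,\rd x .
\end{equation}

\begin{lem}\label{L2}
For every Lipschitz function $V$ on $\overline\Omega$,
\begin{equation}\label{Dir}
\cQ(V)\le2\int_\Omega E^2|\nabla V|^2 .
\end{equation}
If $v\in W_{q,D}^2(I)$ and $V(x,z):=v(x)(1+z)/(1+u(x))$, then
\begin{equation}\label{Hess}
-\int_Iv\,Dg(u)v\,\rd x=\cQ(V).
\end{equation}
\end{lem}

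\begin{proof}[{\bf Proof}]
Let $W\in W_2^1(\Omega)$ be the harmonic function with the same trace as $EV$. The identity
$$(E_1V_1-E_2V_2)^2-(E_1-E_2)(E_1V_1^2-E_2V_2^2)=E_1E_2(V_1-V_2)^2$$
and \eqref{Doug} give
\begin{equation}\label{QW}
\cQ(V)=2\int_\Omega|\nabla W|^2-2\int_\Omega\nabla E\cdot\nabla(EV^2).
\end{equation}
Dirichlet's principle yields $\int_\Omega|\nabla W|^2\le\int_\Omega|\nabla(EV)|^2$. Since $|\nabla(EV)|^2-\nabla E\cdot\nabla(EV^2)=E^2|\nabla V|^2$, we obtain \eqref{Dir}.

For the particular $V$ in \eqref{Hess}, write $\phi_u:=\psi_u\circ T_u^{-1}$. The function
$$-\partial_\tau\psi_{u+\tau v}\big|_{\tau=0}=EV-(D\phi_u\,v)\circ T_u$$
is harmonic and has the trace of $EV$, so it equals $W$. After the change of variables $T_u$, (F1) shows that the right-hand side of \eqref{QW} is continuous in $(u,v)\in W_{q,D}^2(I)^2$. So is the left-hand side of \eqref{Hess}. We may therefore assume that $u$ and $v$ are smooth.

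By local elliptic regularity, $\phi_{u+\tau v}$ is then smooth in all variables, including $\tau$, up to the boundary away from the corners. Thus, on the membrane,
$$-Dg(u)v=2\nabla\psi\cdot(\nabla W-v\nabla E)=2\sqrt g\,(\partial_nW-v\,\partial_nE).$$
For $\chi\in C_c^\infty(I)$, \eqref{EdS} and Green's formula give
$$-\int_I\chi v\,Dg(u)v\,\rd x=2\int_\Omega\nabla W\cdot\nabla(\chi EV)-2\int_\Omega\nabla E\cdot\nabla(\chi EV^2),$$
because $V$ vanishes on the plate. Let $\chi$ run through cut-off functions exhausting $I$ with $|\partial_x\chi|\le C/d$. Since $V/d$ is bounded, dominated convergence applies. Finally $\int_\Omega\nabla W\cdot\nabla(EV)=\int_\Omega|\nabla W|^2$, and \eqref{Hess} follows from \eqref{QW}.
\end{proof}

The next lemma controls $\cQ$ near the diagonal, however steep the membrane is.

\begin{lem}\label{L3}
Let $J\subset I$ be a compact interval, let $V$ be Lipschitz on $\overline\Omega$, and put $v(x):=V(x,u(x))$. Then
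$$\iint_{\Gamma(J)\times\Gamma(J)}\big(V(P)-V(Q)\big)^2E(P)E(Q)H(P,Q)\le\pi^2\int_Jg\,\rd x\int_J|\partial_xv|^2\,\rd x .$$
\end{lem}

\begin{proof}[{\bf Proof}]
Extend $u$ to a compactly supported function in $W_q^2(\R)$, and let $\widetilde\Omega:=\{x+iz:z<u(x)\}$. The Green function increases with the domain. Hence $H\le\widetilde H$ on $\Gamma(J)\times\Gamma(J)$, where $\widetilde H$ is the kernel of $\widetilde\Omega$.

Let $\Psi$ map the lower half-plane conformally onto $\widetilde\Omega$ with $\Psi(\infty)=\infty$. Then $\Psi'$ is continuous and non-zero up to $\R$, and by reflection it has a positive limit at infinity. On $\R$ the argument of $\Psi'$ is the inclination of the graph, so $|\arg\Psi'|<\pi/2$ everywhere. Thus $\re\Psi'$ and $\re(1/\Psi')$ are bounded positive harmonic functions, and their product is at most $1$.

Define $\gamma$ by $\gamma(\re\Psi(\xi)):=|\Psi'(\xi)|^{-2}$ for $\xi\in\R$. Let $L>0$, $x:=\re\Psi(\xi)$, and $y:=\re\Psi(\xi+L)$. Then
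$$\int_\xi^{\xi+L}\re\Psi'=y-x,\qquad\int_\xi^{\xi+L}\re\frac1{\Psi'}=\int_x^y\gamma .$$
The Poisson kernel of the point $\xi+(1-i)L/2$ is at least $1/(\pi L)$ on $[\xi,\xi+L]$. Evaluating both harmonic functions at this point, we find $(y-x)\int_x^y\gamma\le\pi^2L^2$. So, for the points $P$ and $Q$ of the graph over $x<y$,
$$\widetilde H(P,Q)=\frac{\sqrt{\gamma(x)\gamma(y)}}{\pi L^2}\le\frac{\pi\sqrt{\gamma(x)\gamma(y)}}{(y-x)\int_x^y\gamma}.$$
By \eqref{EdS} and $(v(y)-v(x))^2\le(y-x)\int_x^y|\partial_xv|^2$, the integral to be estimated is at most
$$2\pi\int_J|\partial_xv(s)|^2\iint_{x,y\in J,\ x<s<y}\frac{\sqrt{(g\gamma)(x)}\,\sqrt{(g\gamma)(y)}}{\int_x^s\gamma+\int_s^y\gamma}\,\rd x\,\rd y\,\rd s .$$
We substitute $X=\int_x^s\gamma$ and $Y=\int_s^y\gamma$ and use Hilbert's inequality, which says that the kernel $1/(X+Y)$ has norm $\pi$ on $L_2(0,\infty)$. It is applied to $\sqrt{g/\gamma}$ and bounds the inner double integral by
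$$\pi\Big(\int_{J\cap\{x<s\}}g\,\rd x\Big)^{1/2}\Big(\int_{J\cap\{y>s\}}g\,\rd y\Big)^{1/2}\le\frac\pi2\int_Jg\,\rd x .$$
This proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{P1}}]
(i) The harmonic function $\vp+z$ equals $u$ on the membrane and vanishes on the rest of $\partial\Omega$. Since $m\circ d$ is concave, the maximum principle gives $\vp\le m\circ d-z$ in $\Omega$. Let $\rho:=\rho(x)$, and let $B_R$ be the disc of radius $R$ about a point of $\Gamma(J(x,4r))$. Then $B_{\rho/2}\subset I\times(-1,\infty)$, and $d\le2d(x)$ on this disc. Hence
\begin{equation}\label{phim}
\vp\le\overline m:=\min\{1,4m(d(x))+d(x)\}\quad\text{in }B_{\rho/2}.
\end{equation}
Put $D(R):=\int_{B_R}|\nabla\vp|^2$. Caccioppoli's inequality gives $D(\rho/4)\le C\overline m^2$.

By the definition of an aperture, $\vp$ vanishes on an arc of angle $\theta(R)$ at the top of $\partial B_R$. Green's formula and Wirtinger's inequality on the complementary arc yield, for almost every $R<\rho/2$,
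$$D(R)=\int_{\partial B_R}\vp\,\partial_R\vp\le\frac{(2\pi-\theta(R))R}{2\pi}\,D'(R).$$
Thus $RD'/D\ge1+\theta/(2\pi)$. Integration from $2r$ to $\rho/4$ gives
$$D(2r)\le C\,\overline m^2\,\frac r\rho\,\frac{K_\theta(r)}{K_\theta(\rho)}.$$
For $r<R<2r$ we have $\sup_{B_r}\vp^2\le\max_{\partial B_R}\vp^2\le2\pi RD'(R)$, because $\vp$ is subharmonic and has a zero on $\partial B_R$. Therefore $\sup_{B_r}\vp^2\le CD(2r)$, which proves \eqref{sig}. To get \eqref{Th}, take $\theta=0$ and $m(d)=\|u\|_*\sqrt d$, and treat the cases $d(x)\le\kappa$ and $d(x)>\kappa$ separately.

(ii) This is \eqref{gs} with $s=0$.

(iii) The map $x\mapsto r_x$ is Lipschitz with constant $1/8$. We can therefore divide $I$ into consecutive intervals
\begin{equation}\label{part}
J_j:=J(x_j,r_j),\qquad r_j:=r_{x_j},\qquad j\in\mathbb Z .
\end{equation}
The ratio of neighboring radii lies in $[7/9,9/7]$, so each point belongs to at most three of the intervals $2J_j:=J(x_j,2r_j)$. Write $\Theta:=\Theta(u,r)$ and $\sigma_j:=\sigma(x_j,r_j)$. The hypothesis gives $\sigma_j^2\le1/8$.

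Let $V$ be as in \eqref{Hess}. It equals $v$ on the membrane and vanishes on the rest of $\partial\Omega$. Call a pair $(P,Q)$ \emph{near} if both points lie in the same $\Gamma(2J_j)$. By Lemma~\ref{L3} and \eqref{force}, the near pairs contribute at most $C\Theta\|\partial_xv\|_2^2$ to $\cQ(V)$.

For the other pairs, let $\chi(s):=\min\{1,(2-s)_+\}$ and
$$V_j(x,z):=\chi\big(|x-x_j|/r_j\big)\,\chi\big(\vp(x,z)/\sigma_j\big).$$
Then $V_j=1$ on $\Gamma(J_j)$. Since $2\sigma_j<1$, we also have $V_j=0$ on $\partial\Omega\setminus\Gamma(2J_j)$. Lemma~\ref{L1}(b) gives $|\nabla V_j|\le5/r_j$. From \eqref{Dir}, the substitution $s=\vp(x,z)$, and \eqref{gs} we get
$$\cQ(V_j)\le\frac C{r_j^2}\int_0^{2\sigma_j}\int_{2J_j}\sqrt{g_s}\,\rd x\,\rd s\le\frac{C\sigma_j^2}{r_j^2}\le\frac{C\Theta}{r_j}.$$
If $P\in\Gamma(J_j)$ and $(P,Q)$ is not near, then $V_j(P)-V_j(Q)=1$. By symmetry, the pairs which are not near contribute to $\cQ(V)$ at most
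$$4\sum_j\cQ(V_j)\max_{J_j}v^2\le C\Theta\sum_j\int_{J_j}\Big(|\partial_xv|^2+\frac{v^2}{r_j^2}\Big)\le C\Theta\int_I\Big(|\partial_xv|^2+\frac{v^2}{d^2}+\frac{v^2}{r^2}\Big).$$
Hardy's inequality $\|v/d\|_2\le2\|\partial_xv\|_2$ and \eqref{Hess} complete the proof.
\end{proof}

\section{Local and Global Existence: Proof of Theorem~\ref{TA}}\label{S3}

We first combine Proposition~\ref{P1} with the heat semigroup. Let $u\in\cS(\kappa)$ and $0<r\le\kappa$. On the interval $J_j$ of \eqref{part} we have $\min\{1,d/r\}\le9r_j/r$. Summing \eqref{force} over $j$, we obtain
\begin{equation}\label{wforce}
\int_J\min\{1,d/r\}\,g(u)\,\rd x\le C\,\Theta(u,r)\quad\text{for every interval }J\subset I\text{ with }|J|\le r .
\end{equation}
Let $G$ be the kernel of $e^{-\tau A}$. The method of images and $G(\tau,x,\pm\ell)=0$ give
\begin{equation}\label{G}
|\partial_x^kG(\tau,x,y)|\le C\tau^{-(k+1)/2}\min\Big\{1,\frac{d(y)}{\sqrt\tau}\Big\}e^{-|x-y|^2/(16\tau)}
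\end{equation}
for $0<\tau\le1$ and $k=0,1,2$, with $C=C(\ell)$. We split $I$ into intervals of length $\sqrt\tau$ and deduce
\begin{equation}\label{heat}
\|\partial_x^ke^{-\tau A}g(u)\|_\infty\le C\tau^{-(k+1)/2}\,\Theta(u,\sqrt\tau),\qquad0<\tau\le\kappa^2,\quad k=0,1,2 .
\end{equation}
Since $\|w\|_*^2\le\|w\|_\infty\|\partial_xw\|_\infty$ whenever $w(\pm\ell)=0$, it follows that
\begin{equation}\label{heat*}
\|e^{-\tau A}g(u)\|_*\le C\tau^{-3/4}\,\Theta(u,\sqrt\tau).
\end{equation}
We also note that $e^{-tA}$ preserves any bound $|w|\le m(d)$ with $m$ concave and non-decreasing, because $m\circ d$ is a supersolution.

The following a priori estimate uses a time-weighted norm, as is customary for semilinear heat equations with rough data \cite{We}.

\begin{prop}\label{P2}
Let $\kappa\in(0,1/2)$. There is $C_1=C_1(\kappa,\ell)$ with the following property. Let $a>0$ and $L\ge0$, assume
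\begin{equation}\label{small}
\mu C_1a\le1,\qquad\mu C_1a^2<\kappa,
\end{equation}
and set $T:=\min\{\kappa^2,a^4/(1+L\sqrt\ell)^4\}$. If $u^0\in\cS(2\kappa)$ and $|u^0|\le a+Ld$, then the solution from {\rm(F2)} has $T_m>T$. For $0<t\le T$ it satisfies
\begin{equation}\label{apr}
u(t)\in\cS(\kappa),\qquad\|u(t)\|_*\le4a\,t^{-1/4},\qquad\|u(t)-e^{-tA}u^0\|_\infty\le\mu C_1a^2 .
\end{equation}
For each $t_0\in(0,T)$ the set of all these solutions is relatively compact in $C([t_0,T],W_q^2(I))$.
\end{prop}

\begin{proof}[{\bf Proof}]
\emph{Step 1: the bounds \eqref{apr}.} Comparison with the half-line gives $e^{-tA}1\le\min\{1,d/\sqrt{\pi t}\}$. Hence
$$\|e^{-tA}u^0\|_*\le at^{-1/4}+L\sqrt\ell\le2at^{-1/4},\qquad0<t\le T .$$
Suppose that the first two bounds in \eqref{apr} hold up to a time $t\le T$. Then \eqref{Th} and $T\le a^4$ give $\Theta(u(s),r)\le Ca^2s^{-1/2}$ for $s\le t$. By \eqref{heat} and \eqref{heat*}, the function
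\begin{equation}\label{Duh}
w(t):=e^{-tA}u^0-u(t)=\mu\int_0^te^{-(t-s)A}g(u(s))\,\rd s
\end{equation}
satisfies $\|w(t)\|_\infty+t^{1/4}\|w(t)\|_*\le\mu C_1a^2$ with some $C_1=C_1(\kappa,\ell)$. In view of \eqref{small}, we get $u(t)>-1+\kappa$ and $\|u(t)\|_*\le3at^{-1/4}$. By continuity, \eqref{apr} holds for all $t\in(0,T]$ with $t<T_m$.

\emph{Step 2: a bound in $C^{1+\gamma}$.} In this step and the next, an estimate is understood to hold on $[t_0,T]\cap[0,T_m)$ for every $t_0>0$. Constants and exponents may depend on $t_0$ and on the fixed parameters, but not on $u^0$.

Suppose that $\Theta(u(t),r)\le k(r)$. We restart \eqref{Duh} at time $t_0/2$, use \eqref{heat}, and substitute $r=\sqrt{t-s}$. For $\delta:=|x-y|\le1$ and $j=0,1$ this gives
\begin{equation}\label{boot}
|\partial_x^ju(t,x)-\partial_x^ju(t,y)|\le C\delta+C\int_0^\kappa\min\Big\{1,\frac\delta r\Big\}\frac{k(r)}{r^j}\,\rd r .
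\end{equation}
By Step~1 we may first take $k$ constant. So the increments of $u(t)$ are bounded by $C\delta\log(e/\delta)$, and in particular $|u(t)|\le Cd^{3/4}$. With $m(d)=Cd^{3/4}$, the first quotient on the right of \eqref{sig} is at most $C\rho^{1/2}\le CK_\theta(\rho)$. Hence
\begin{equation}\label{TK}
\Theta(u(t),r)\le CK_\theta(r)\quad\text{for every aperture $\theta$ of }u(t).
\end{equation}

If the increments of a function are bounded by $C\delta\log^\beta(e/\delta)$ with $0\le\beta\le1$, then $c\log^{-\beta}(e/R)$ is an aperture for small $c>0$. We now use \eqref{TK} and \eqref{boot} three times.
\begin{itemize}
\item From $\beta=1$ we get $k(r)=C\log^{-\alpha}(e/r)$ for some $\alpha\in(0,1)$. Then \eqref{boot} allows $\beta=1-\alpha$.
\item From $\beta=1-\alpha$ we get $k(r)=C\exp(-c\log^\alpha(e/r))$. Now $k(r)/r$ is integrable, so \eqref{boot} allows $\beta=0$.
\item From $\beta=0$ we get $k(r)=Cr^\gamma$ for some $\gamma\in(0,1/q)$. Then \eqref{boot} with $j=1$ bounds $u(t)$ in $C^{1+\gamma}(\overline I)$.
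\end{itemize}

\emph{Step 3: compactness.} Now $|u(t)|\le Cd$. By \eqref{phim}, $\vp\le C\rho(x)$ in the disc of radius $\rho(x)/2$ about $(x,u(t,x))$. We dilate this disc to unit size and apply the boundary $C^{1+\gamma}$ estimate for harmonic functions vanishing on a $C^{1+\gamma}$ arc \cite[Cor.~8.36]{GT}. For $g=g(u(t))$ it gives
$$g(x)\le C,\qquad|g(x)-g(y)|\le C\big(|x-y|/d(x)\big)^\gamma .$$
The second bound is obtained for $|x-y|\le c\,d(x)$ and extends to all $x,y\in I$ by the first.

Since $\gamma q<1$, it follows that $g(u(t))$ is bounded in $W_q^{\gamma/2}(I)=(L_q(I),W_{q,D}^2(I))_{\gamma/4,q}$. This space embeds in the domain of the fractional power $A^{\gamma/8}$ in $L_q(I)$. Duhamel's formula then bounds $u(t)$ in the domain of $A^{1+\gamma/16}$, which is compactly embedded in $W_q^2(I)$. By (F2), $T_m>T$. Finally $\partial_tu$ is bounded in $L_q(I)$ by \eqref{CP}, and the Arzel\`a--Ascoli theorem gives the compactness.
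\end{proof}

\begin{cor}\label{C1}
Let $(u_n^0)$ satisfy the assumptions of Proposition~\ref{P2} with fixed $\kappa,a,L$, and let $u_n^0\to u^0$ uniformly. Then a subsequence of the corresponding solutions converges in $C([t_0,T],W_q^2(I))$, for every $t_0\in(0,T)$, to a solution with initial value $u^0$.
\end{cor}

\begin{proof}[{\bf Proof}]
Proposition~\ref{P2} and (F1) provide a limit $u$ which solves \eqref{CP} on $(0,T]$. The sequence $(u_n^0)$ is equicontinuous. So for each $a'\in(0,a)$ there is $L'$ with $|u_n^0|\le a'+L'd$ for all $n$. By \eqref{apr}, $\|u(t)-e^{-tA}u^0\|_\infty\le a'$ for small $t$. Hence $u(t)\to u^0$ uniformly as $t\to0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{TA}}]
(i) Choose $\kappa$ with $u^0>-1+2\kappa$, then $a$ satisfying \eqref{small}, and then $L$ with $|u^0|\le a+Ld$. Corollary~\ref{C1} applies to $u_n^0:=e^{-A/n}u^0$.

(ii) Take $a:=1/\kappa$ and $L:=0$, so that $T=\kappa^2$. Put $\vartheta:=\|e^{-TA/2}1\|_\infty<1$. Let $\mu$ be so small that \eqref{small} holds and $\mu C_1a^2\le(1-2\kappa)(1-\vartheta)$. Any solution satisfies $-1+2\kappa\le u(t)\le a$ for small $t>0$. If these inequalities hold at a time $t_1>0$, then Proposition~\ref{P2} applies on $[t_1,t_1+T]$. By \eqref{apr} and $g\ge0$, they hold again on $[t_1+T/2,t_1+T]$. Iteration proves all the assertions.
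\end{proof}

\section{Uniqueness: Proof of Theorem~\ref{TB}}\label{S4}

A solution is only assumed to be continuous at $t=0$. We first show that it stays close to the heat flow of its initial value.

\begin{lem}\label{L4}
Let $\kappa\in(0,1/2)$ and $B\ge0$. There are $T,C>0$, depending only on $\kappa,B,\mu,\ell$, with the following property. If $u^0>-1+2\kappa$ is admissible and $\|u^0\|_*\le B$, then every maximal solution exists on $[0,T]$ and satisfies \eqref{Duh}. For $0<t\le T$ and $\delta:=|x-y|\le1$,
\begin{gather}
u(t)\in\cS(\kappa),\qquad\|u(t)\|_*\le B+Ct^{1/4},\label{B}\\
|w(t,x)-w(t,y)|\le C\delta\log(e/\delta).\label{wlog}
\end{gather}
\end{lem}

\begin{proof}[{\bf Proof}]
Let $a$ satisfy \eqref{small}, put $L:=B^2/(2a)$, and let $T$ be as in Proposition~\ref{P2}. Since $|u^0|\le a/2+Ld$, that proposition applies to $u(t_0)$ for all small $t_0>0$. Letting $t_0\to0$, we find that $u(t)\in\cS(\kappa)$ and $Y(t):=\|u(t)\|_*\le4at^{-1/4}$ on $(0,T]$. By \eqref{Th} and \eqref{heat}, the integral in \eqref{Duh} converges in $L_\infty(I)$, and \eqref{Duh} holds. Then \eqref{heat*} gives
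\begin{equation}\label{Y}
Y(t)\le B+C\int_0^t(t-s)^{-3/4}\big(1+Y(s)^2\big)\,\rd s
\end{equation}
with $C$ independent of $a$. Thus $Y\le B+4C+\mathcal TY$, where
$$\mathcal TY(t):=4Ca\int_0^t(t-s)^{-3/4}s^{-1/4}Y(s)\,\rd s .$$
Fix $a$ so small that $\mathcal T1\le1/2$ and $\mathcal T(t^{-1/4})\le t^{-1/4}/2$. Iteration gives
$$Y(t)\le2(B+4C)+2^{-n}\,4at^{-1/4}\quad\text{for all }n .$$
So $Y$ is bounded, and \eqref{Y} yields \eqref{B}. Now $\Theta(u(t),r)$ is bounded by \eqref{Th}, and \eqref{wlog} follows from \eqref{heat} as in \eqref{boot}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{TB}}]
Let $u_1,u_2$ be maximal solutions, either with the same initial value or with initial values in a set as in the last assertion. Lemma~\ref{L4} applies to both. Put $v:=u_1-u_2$, and let $\mathcal U$ be the set of all convex combinations of $u_1(t)$ and $u_2(t)$ with $0<t\le T$. We claim that, for suitable $T>0$ and $r\in(0,\kappa]$,
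\begin{equation}\label{goal}
\max\{\mu C_0,r\}\,\Theta(u,r)\le1\quad\text{for all }u\in\mathcal U .
\end{equation}
Granting this, \eqref{CP} and \eqref{second} give
$$\frac12\frac{\rd}{\rd t}\|v\|_2^2+\|\partial_xv\|_2^2=-\mu\int_0^1\int_Iv\,Dg(u_2+\tau v)v\,\rd x\,\rd\tau\le\|\partial_xv\|_2^2+r^{-2}\|v\|_2^2$$
on $(0,T]$. Since $v$ is continuous at $t=0$, we obtain $\|v(t)\|_2\le e^{t/r^2}\|v(0)\|_2$. This proves \eqref{stab} and uniqueness on $[0,T]$. Uniqueness for later times follows from (F2). It remains to verify \eqref{goal}.

In case (ii), put $h:=1+\min u^0$, $\kappa:=h/3$, and $B:=\|u^0\|_*$. In the present variables the hypothesis reads $\mu(B^2+1/h)\le c_0$. By \eqref{Th} and \eqref{B}, $\Theta\le4C_0(B^2+1/h)$ on $\mathcal U$ if $T$ is small. So \eqref{goal} holds for small $r$ if $c_0:=1/(4C_0^2)$.

In case (i), we absorb constants into $\omega$ and assume that the increments of the data are bounded by $\omega$. Those of their odd periodic extensions, and hence of their heat flows, are then bounded by $2\omega$. By \eqref{wlog}, the increments of each $u\in\mathcal U$ are bounded by
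$$\omega_1(\delta):=2\omega(\delta)+C\delta\log(e/\delta),\qquad0<\delta\le1,$$
where we take $C\ge1$.

The function $\omega_1$ still satisfies \eqref{Os}. Indeed, $y(s):=e^{-s}/\omega(e^{-s})$ is non-increasing and not integrable at infinity, and we must show that $\min\{y(s),1/(1+s)\}$ is not integrable either. If it were, it would be $o(1/s)$ by monotonicity. It would then coincide with $y(s)$ for large $s$, a contradiction.

Now $\theta(R):=2\omega_1^{-1}(R/2)/R$ is an aperture for every $u\in\mathcal U$. By Fubini's theorem,
$$\int_0^1\theta(R)\,\frac{\rd R}R=\int_0^{\omega_1^{-1}(1/2)}\Big(\frac1{\omega_1(\delta)}-2\Big)\,\rd\delta=\infty .$$
Hence $K_\theta(r)\to0$ as $r\to0$.

Let $\beta>0$. By the condition at the end points and \eqref{wlog}, there is $L_\beta$ such that $|u|\le\beta\sqrt d+L_\beta d$ for all $u\in\mathcal U$. We use this majorant in \eqref{sig}. If $d(x)$ is below some $d_\beta>0$, we get $\sigma(x,r_x)^2/r_x\le4C_0\beta^2$ for every $r$. If $d(x)\ge d_\beta$, we get $\sigma(x,r_x)^2/r_x\le C(\beta)K_\theta(r)$. Therefore $\Theta(u,r)\to0$ as $r\to0$, uniformly on $\mathcal U$ and uniformly over the set of data. This proves \eqref{goal}.
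\end{proof}

\section{Non-Uniqueness: Proof of Theorem~\ref{TC} and Corollary~\ref{CD}}\label{S5}

Let $\omega$ be a modulus for which \eqref{Os} fails. In this section $c$, $c_i$, and $C$ denote universal positive constants. Constants $C_h$ may depend on $h$, $\mu$, $\ell$, and $\omega$.

We begin by regularizing $\omega$. For $k\in\mathbb Z$ let $r_k:=4^{-k}$, and set
$$\alpha_k:=\max_{1\le j\le k}2^{j-k}\Big(\frac{r_j}{\omega(r_j)}+\frac1{j^2}\Big)\quad(k\ge1),\qquad\alpha_k:=\alpha_1\quad(k\le0).$$
The sequence $(r_j/\omega(r_j))_{j\ge1}$ is non-increasing and summable. Hence $\alpha_k/2\le\alpha_{k+1}\le\alpha_k$ and $\sum_{k\ge1}\alpha_k<\infty$. Define $\varpi(r):=r_k/\alpha_k$ for $r_k\le r<4r_k$. This function is non-decreasing, with $\varpi\le\omega$ on $(0,1)$ and $\varpi(r_k)\le k^2r_k$ for $k\ge1$. Moreover,
\begin{equation}\label{varpi}
\frac{\sqrt\Lambda}2\le\frac{\varpi(\Lambda r)}{\varpi(r)}\le4\Lambda\quad(\Lambda\ge1),\qquad\int_0^1\frac{\rd r}{\varpi(r)}<\infty,\qquad\lim_{r\to0}\frac r{\varpi(r)}=0 .
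\end{equation}

Fix $\chi_1\in C_c^\infty((1,2))$ and $\chi_2\in C_c^\infty((1/2,8))$ with values in $[0,1]$, such that $\int\chi_1=1/2$ and $\chi_2=1$ on $[1,4]$. For $\delta\in(0,1)$ put
$$F(x):=\sum_{k\in\mathbb Z}\varpi(r_k)\,(\chi_1+\delta\chi_2)\big(|x|/r_k\big),\qquad x\in\R .$$
Then $F(0)=0$, $F\le5\delta\varpi(r_k)$ on $[2r_k,4r_k]$, and
\begin{equation}\label{F}
\delta\varpi(|x|)\le F(x)\le C\varpi(|x|),\qquad|xF'(x)|\le C\varpi(|x|),\qquad x\ne0 .
\end{equation}
Let $F_t$ be the convolution of $F$ with the heat kernel of $\R$. We show that its minima stay at distance of order $\sqrt t$ from the origin.

\begin{lem}\label{L5}
There are universal constants $\delta\in(0,1)$, $b\ge3$, and $c_1>0$ with the following property. For each $t>0$ there is $x_t\in(0,C\sqrt t)$ such that
$$F_t(x)-F_t(x_t)\ge4c_1\,\varpi(|x|+\sqrt t)\quad\text{whenever }|x|\notin(2\sqrt t,b\sqrt t).$$
\end{lem}

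\begin{proof}[{\bf Proof}]
Keeping only the $\chi_1$-term with $r_k\le\sqrt t<4r_k$, we find $F_t(x)\ge2c\,\varpi(\sqrt t)$ for $|x|\le2\sqrt t$, with $c$ independent of $\delta$. Also $F_t(x)\ge\delta\varpi(|x|)/2$ for all $x\ne0$, by \eqref{F} and the monotonicity of $\varpi$.

Given $\Lambda\ge1$, choose $k$ with $\Lambda\sqrt t\le r_k<4\Lambda\sqrt t$ and put $x_t:=3r_k$. We split the convolution at distance $r_k$ from $x_t$ and use \eqref{varpi} and \eqref{F}:
$$F_t(x_t)\le C\big(\delta+e^{-\Lambda^2/8}\big)\varpi(r_k)\le C\Lambda\big(\delta+e^{-\Lambda^2/8}\big)\varpi(\sqrt t).$$
Choose first $\Lambda$ and then $\delta$ so that $F_t(x_t)\le c\,\varpi(\sqrt t)$. Finally, by \eqref{varpi} there is $b\ge3$ with $\delta\varpi(b\sqrt t)\ge4c\,\varpi(\sqrt t)$ for all $t$. The difference $F_t(x)-F_t(x_t)$ is then at least $c\,\varpi(\sqrt t)$ for $|x|\le2\sqrt t$, and at least $\delta\varpi(|x|)/4$ for $|x|\ge b\sqrt t$. The claim follows from \eqref{varpi}.
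\end{proof}

Choose an even $\zeta\in C_c^\infty(I)$ with values in $[0,1]$ such that $\zeta=1$ on some interval $[-2R_0,2R_0]$ and $F\le1$ on the support of $\zeta$. For $0<h\le1/2$ we define
$$f:=\zeta\,(F-1),\qquad u^0:=(1-h)f,\qquad U(t):=e^{-tA}u^0 .$$
Then $f$ is even and $-1=f(0)\le f\le0$. By \eqref{varpi} and \eqref{F} we have $|F(x)-F(y)|\le C\varpi(|x-y|)$, using the bound on $F$ if $2|x-y|\ge\max\{|x|,|y|\}$ and the bound on $F'$ otherwise. So $f\in C^\omega$. For $k\ge1$ the $k$-th term of $F$ has $W_p^s$-norm $O(k^2r_k^{1+1/p-s})$, so $f\in W_p^s(I)$ for $s<1+1/p$. The odd periodic extension of $f$ agrees with $F-1$ on $[-2R_0,2R_0]$, whence
\begin{equation}\label{U}
U(t,x)=-1+h+(1-h)F_t(x)+O(t)\quad\text{as }t\to0,\text{ uniformly for }|x|\le R_0 .
\end{equation}

The next lemma says that the deeper well receives almost all of the force near the origin.

\begin{lem}\label{L6}
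There are universal constants $c_2,C_2>0$ and $N\ge4$, and a number $h_1=h_1(\ell,\omega)\in(0,1/2]$, with the following property. Given $h\le h_1$, $M\ge1$, and $M'>0$, there is $t_*>0$ such that, if $0<t\le t_*$ and $u\in W_{q,D}^2(I)$ satisfies $\|u-U(t)\|_\infty\le M'\sqrt t$ and
\begin{equation}\label{asym}
u(-x)-u(x)\ge M\sqrt t,\qquad x\in[2\sqrt t,b\sqrt t],
\end{equation}
then
\begin{align}
\int_{-Nh}^{Nh}g(u)\,\rd x&\ge\frac{2c_2}h,\label{low}\\
\int_{[-Nh,Nh]\setminus[\sqrt t,2b\sqrt t]}g(u)\,\rd x&\le\frac{C_2}h\left(\frac1M+\int_0^{4Nh}\frac{\rd r}{\varpi(r)}\right).\label{up}
\end{align}
\end{lem}

\begin{proof}[{\bf Proof}]
We take $h$ small, in particular $2Nh\le R_0$ with $N$ as fixed below, and then $t$ small. Let $z_*=u(x_*)$ be the minimum of $u$ on $[-R_0,R_0]$. We have $u\in\cS(\kappa)$ with $\kappa:=h/2$, and $h_*:=1+z_*\in[h/2,2h]$. Since $z_*\le u(x_t)$ and $\sqrt t=o(\varpi(\sqrt t))$, Lemma~\ref{L5} and \eqref{U} give
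\begin{equation}\label{h1}
u(x)-z_*\ge c_1\varpi(|x|+\sqrt t)\quad\text{for }|x|\le R_0,\ |x|\notin(2\sqrt t,b\sqrt t).
\end{equation}
In particular $|x_*|<b\sqrt t\le h$. Together with \eqref{asym}, this also yields
\begin{equation}\label{h2}
u(x)-z_*\ge M\sqrt t\quad\text{for }-R_0\le x\le2\sqrt t .
\end{equation}

\emph{Lower bound.} The function $1-\vp$ is non-negative and superharmonic in the upper half-disc of radius $3h_*$ about $(x_*,-1)$. It equals $1$ on the segment $\{x_*\}\times[z_*,z_*+h_*]$. It therefore dominates the harmonic measure of this segment in the slit half-disc. By scaling and Hopf's lemma, $E(x,-1)\ge c/h_*$ for $|x-x_*|\le h_*$.

Apply \eqref{level} with $\eta=1$ on $[-3h,3h]$, $\eta=0$ outside $[-Nh,Nh]$, and $\eta$ linear in between. We get
$$\Big(\int_{-Nh}^{Nh}g(u)\,\rd x\Big)^{1/2}\ge\cN(0)\ge\cN(1)-2\|\partial_x\eta\|_2\ge\frac c{\sqrt h}-\frac{2\sqrt2}{\sqrt{(N-3)h}}.$$
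A large universal $N$ gives \eqref{low}.

\emph{Upper bound.} The vertical ray going up from $(x_*,z_*)$ does not meet $\Omega(u)$. Hence, with the principal branch of the root,
$$\Sigma(x,z):=h_*^{-1/2}\re\sqrt{z_*-z+i(x-x_*)}$$
is harmonic in $\Omega(u)$. It is continuous and non-negative in the plane. It is at least $1$ on the plate and, for small $h$, on the lateral sides. Thus $\vp\le\Sigma$. Since $2(\re\sqrt w)^2=|w|+\re w$, we obtain
\begin{equation}\label{slit}
\vp(x,z)^2\le\frac{(x-x_*)^2}{2h\,(z-z_*)},\qquad z>z_* .
\end{equation}

For $-2b\sqrt t\le x\le\sqrt t$ take $r:=\sqrt t/8$. By \eqref{h2}, the points within distance $r$ of $\Gamma(J(x,4r))$ satisfy $z-z_*\ge M\sqrt t/2$. So \eqref{slit} gives $\sigma(x,r)^2/r\le C/(hM)$. A universal number of intervals $J(x,2r)$ cover this range, and by \eqref{force} it contributes at most $C/(hM)$ to \eqref{up}.

For $2b\sqrt t\le|x|\le Nh$ take $r:=|x|/(16N)\le\rho(x)/8$. By \eqref{h1} and \eqref{varpi}, the points within distance $r$ of $\Gamma(J(x,4r))$ satisfy $z-z_*\ge c\,\varpi(|x|)$ if $h$ is small. So \eqref{slit} gives $\sigma(x,r)^2/r\le C|x|/(h\varpi(|x|))$. By \eqref{force}, the part of this range with $r_k\le|x|<4r_k$ contributes at most $C\alpha_k/h$. Since $\int_{r_k}^{4r_k}\rd r/\varpi(r)=3\alpha_k$, summation over $r_k\le Nh$ proves \eqref{up}.
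\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{TC}}]
\emph{Step 1: choice of constants.} Let $G^+(\tau,x,y):=G(\tau,x,y)-G(\tau,x,-y)$ be the Dirichlet heat kernel of $(0,\ell)$. It satisfies $0\le G^+\le G\le(4\pi\tau)^{-1/2}$. If $4b\sqrt t<\ell$, comparison with the kernel of $(0,4b\sqrt t)$ and scaling give
\begin{equation}\label{G+}
G^+(\tau,x,y)\ge\frac{c_3}{\sqrt t}\quad\text{for }\tau\in[t/2,3t/4],\ x,y\in[\sqrt t/2,2b\sqrt t].
\end{equation}
Set $c_4:=\min\{c_2,c_2c_3/16\}$ and $M:=c_4\mu/h$. By \eqref{varpi} there is $h_0\le h_1$, depending only on $\ve$ and $\omega$, such that $h\le h_0\min\{1,\lambda\}$ implies
\begin{equation}\label{h0}
M\ge1,\qquad C_2\left(\frac1M+\int_0^{4Nh}\frac{\rd r}{\varpi(r)}\right)\le c_4 .
\end{equation}
We fix such an $h$.

\emph{Step 2: approximate solutions.} Let $t_n\searrow0$. Up to time $t_n$ we let an artificial force act to the right of the origin:
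$$g_n(s,y):=\frac{2c_2}{h\sqrt s}\,\chi_1\Big(\frac y{\sqrt s}\Big)\quad(0<s<t_n),\qquad u_n^0:=U(t_n)-\mu\int_0^{t_n}e^{-(t_n-s)A}g_n(s)\,\rd s .$$
Then $u_n^0\in W_{q,D}^2(I)$. Since $\|g_n(s)\|_1=c_2/h$, \eqref{G} shows that $u_n^0\to u^0$ uniformly and that $\|u_n^0\|_*$ is bounded.

Let $u_n$ solve \eqref{CP} with $u_n(t_n)=u_n^0$, and put $g_n(s):=g(u_n(s))$ for $s\ge t_n$. We apply Lemma~\ref{L4} with $\kappa=h/4$. It provides $T>0$ such that, for large $n$, the solution $u_n$ exists on $[t_n,t_n+T]$ with $\Theta(u_n(s),r)\le C_h$. By \eqref{wforce},
\begin{equation}\label{gn}
\int_J\min\{1,d/r\}\,g_n(s)\,\rd y\le C_h,\qquad0<s\le T,\quad|J|\le r\le\kappa .
\end{equation}
For $t_n\le t\le T$ we thus have
\begin{equation}\label{un}
u_n(t)=U(t)-\mu\int_0^te^{-(t-s)A}g_n(s)\,\rd s,\qquad\|u_n(t)-U(t)\|_\infty\le M'\sqrt t,
\end{equation}
with $M'$ independent of $n$. We decrease $T$, independently of $n$, so that $T\le t_*$ and $4b\sqrt T<\min\{\ell,Nh\}$.

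\emph{Step 3: the asymmetry persists.} Consider the property
\begin{equation}\label{H}
\int_{\sqrt s}^{2b\sqrt s}g_n(s)\,\rd y\ge\frac{c_2}h,\qquad\int_{-Nh}^0g_n(s)\,\rd y\le\frac{c_4}h .
\end{equation}
It holds for $s<t_n$. Suppose that it holds for all $s<t$, where $t\in[t_n,T]$, and let $x\in[2\sqrt t,b\sqrt t]$. Since $U(t)$ is even, \eqref{un} gives
$$u_n(t,-x)-u_n(t,x)=\mu\int_0^t\int_0^\ell G^+(t-s,x,y)\big(g_n(s,y)-g_n(s,-y)\big)\,\rd y\,\rd s .$$
In the term with $g_n(s,y)$ we keep only $s\in[t/4,t/2]$. By \eqref{G+} and \eqref{H} it is at least $\mu c_2c_3\sqrt t/(4h)\ge4M\sqrt t$. In the term with $g_n(s,-y)$, the range $y\le Nh$ contributes at most $\mu c_4\sqrt t/h=M\sqrt t$. The range $y>Nh$ contributes at most $C_ht$, by \eqref{G} and \eqref{gn}. After a last reduction of $T$, again independent of $n$, we obtain
\begin{equation}\label{2M}
u_n(t,-x)-u_n(t,x)\ge2M\sqrt t,\qquad x\in[2\sqrt t,b\sqrt t].
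\end{equation}
If $t<T$, then by continuity $u_n$ satisfies \eqref{asym} at time $t$ and for a short time afterwards. Lemma~\ref{L6}, \eqref{h0}, and \eqref{un} give \eqref{H} at these times. Consequently \eqref{H} holds on $(0,T)$, and \eqref{2M} holds on $[t_n,T]$.

\emph{Step 4: a continuum of solutions.} For $\vartheta\in[0,1]$, let $u_{n,\vartheta}$ solve \eqref{CP} with
$$u_{n,\vartheta}(t_n,x)=\vartheta u_n^0(x)+(1-\vartheta)u_n^0(-x).$$
These data obey the same bounds as $u_n^0$, so Proposition~\ref{P2} applies to all of them with the same constants. They converge to $u^0$ as $n\to\infty$, uniformly in $x$ and $\vartheta$. The function
$$\Delta_n(\vartheta):=u_{n,\vartheta}(T,-2\sqrt T)-u_{n,\vartheta}(T,2\sqrt T)$$
is continuous, by Corollary~\ref{C1} and Theorem~\ref{TB}(i). By \eqref{2M} and reflection, $\Delta_n(1)=-\Delta_n(0)\ge2M\sqrt T$.

Given $\Delta$ with $0<|\Delta|\le2M\sqrt T$, choose $\vartheta_n$ with $\Delta_n(\vartheta_n)=\Delta$. By Corollary~\ref{C1}, a subsequence of $u_{n,\vartheta_n}(t_n+\cdot)$ converges to a solution $u$ on $[0,T]$ with initial value $u^0$ and
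$$u(T,-2\sqrt T)-u(T,2\sqrt T)=\Delta .$$
These solutions are not even, and different values of $\Delta$ give different solutions.

\emph{Step 5: continuity in $W_p^s$.} Let $u$ be one of these solutions. Since $u^0$ has compact support, \eqref{wlog} gives $|u(t)|\le C_hd^{3/4}$. By \eqref{sig} and \eqref{force}, the integral of $g(u(t))$ over $J(x,\rho(x)/4)$ is at most $C_h\rho(x)^{1/2}$. Summing over \eqref{part} with $r=\kappa$, we get $\|g(u(t))\|_1\le C_h$.

The norm of $e^{-\tau A}$ from $L_1(I)$ to $W_p^s(I)$ is $O(\tau^{-(s+1-1/p)/2})$, which is integrable at $\tau=0$ if $s<1+1/p$. Hence $u(t)-U(t)\to0$ in $W_p^s(I)$ as $t\to0$. Also $U(t)\to u^0$ in this space, because $u^0\in W_p^s(I)$ has compact support. For $t>0$, continuity follows from continuity in $W_q^2(I)$, since Step~3 of the proof of Proposition~\ref{P2} applies with any larger exponent in place of $q$.
\end{proof}

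\begin{proof}[{\bf Proof of Corollary~\ref{CD}}]
Existence is Theorem~\ref{TA}, and both ``only if'' statements follow from Theorem~\ref{TC}. An admissible $u^0\in W_2^1(I)$ is $o(\sqrt d)$ at the end points, by the Cauchy--Schwarz inequality. So Theorem~\ref{TB}(i) completes the proof of (i).

If $s\ge1+1/p$, then $W_p^s(I)$ embeds in the Zygmund class, whose elements have increments $O(r\log(e/r))$ at distance $r\le1$. This modulus satisfies \eqref{Os} and is $o(\sqrt r)$. Theorem~\ref{TB}(i) therefore gives (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} S.~Agrawal and T.~Alazard, \emph{Refined Rellich boundary inequalities for the derivatives of a harmonic function}, arXiv:2205.04756.

\bibitem{Do} J.~Douglas, \emph{Solution of the problem of Plateau}, Trans. Amer. Math. Soc. \textbf{33} (1931), 263--321.

\bibitem{ELW} J.~Escher, Ph.~Lauren\c{c}ot, and Ch.~Walker, \emph{A parabolic free boundary problem modeling electrostatic MEMS}, Arch. Ration. Mech. Anal. \textbf{211} (2014), 389--417. Statements are numbered as in arXiv:1211.5973.

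\bibitem{ELW13} J.~Escher, Ph.~Lauren\c{c}ot, and Ch.~Walker, \emph{Finite time singularity in a free boundary problem modeling MEMS}, C. R. Math. Acad. Sci. Paris \textbf{351} (2013), 807--812.

\bibitem{ELW15} J.~Escher, Ph.~Lauren\c{c}ot, and Ch.~Walker, \emph{Dynamics of a free boundary problem with curvature modeling electrostatic MEMS}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5693--5719.

\bibitem{GM} J.~B.~Garnett and D.~E.~Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GHLL} I.~Glogi\'c, M.~Hofmanov\'a, T.~Lange, and E.~Luongo, \emph{Non-uniqueness of mild solutions to supercritical heat equations}, arXiv:2501.17032.

\bibitem{JS} H.~Jia and V.~\v{S}ver\'ak, \emph{Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal. \textbf{268} (2015), 3734--3766.

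\bibitem{LW14} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{A free boundary problem modeling electrostatic MEMS: I. Linear bending effects}, Math. Ann. \textbf{360} (2014), 307--349.

\bibitem{LW17} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{Some singular equations modeling MEMS}, Bull. Amer. Math. Soc. \textbf{54} (2017), 437--479.

\bibitem{LW18} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{Finite time singularity in a MEMS model revisited}, Z. Anal. Anwend. \textbf{37} (2018), 209--219.

\bibitem{LW20} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{Touchdown is the only finite time singularity in a three-dimensional MEMS model}, arXiv:1807.09017.

\bibitem{PB} J.~A.~Pelesko and D.~H.~Bernstein, \emph{Modeling MEMS and NEMS}, Chapman \& Hall/CRC, 2003.

\bibitem{Po} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{We} F.~B.~Weissler, \emph{Local existence and nonexistence for semilinear parabolic equations in $L^p$}, Indiana Univ. Math. J. \textbf{29} (1980), 79--102.

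\end{thebibliography}

\end{document}
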